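\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Analytic Depletion Law for a T-Shaped Field-Effect Transistor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depletion of a T-shaped transistor, in which the edge of one
two-dimensional electron gas gates another, is calculated analytically.
The metal approximation is first solved in closed form for every gate-channel
separation. The finite density of states of both gases is then included
through an exact sum rule for the nonlinear Thomas-Fermi model. The gate
voltage is obtained as an elementary function of the depletion width and the
separation. Its error is proved to be $O(\ln^2R/R)$, where $R$ is the distance,
in screening lengths, from the gate edge to the end of the depleted region.
The estimate is uniform from the onset of depletion to infinite bias. It shows
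that the error of the metal approximation grows logarithmically with the bias.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A two-dimensional electron gas (2DEG) can be gated by the edge of a second
conducting sheet. Stormer et al.~\cite{stormer} built such a T-shaped
field-effect transistor from two perpendicular GaAs quantum wells. A similar
arrangement has since been used to gate MoS$_2$ with a graphene
edge~\cite{wu}.

Our starting point is the study of this device by Georgakis and Niu
(GN)~\cite{gn}. They described both gases by the Thomas-Fermi equation and
computed the onset voltage and the depletion width $d$ numerically, with and
without a finite width for the gases. They also treated the gases as perfect
metals. For a gate touching the channel, a numerical solution of that simpler
problem gave $d/a_0=(2/\pi)\,eV_g/E_F$. Here $a_0$ is the effective Bohr
radius, $V_g$ is the magnitude of the gate voltage, and $E_F$ is the Fermi
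energy of the channel. We know of no later formula for $d$ at nonzero
separation or at finite density of states.

Exact results for related structures, such as those of Chklovskii et
al.~\cite{csg} and Fogler~\cite{fogler}, take the screening length to be zero.
A finite screening length leads to a Robin boundary condition. For linear
Robin problems with fixed edges, Costabel and Dauge~\cite{cd} proved that
logarithmic corrections appear, and Gu\'erin et al.~\cite{guerin} found their
coefficients for a strip and a disk by matched expansions. The transistor
problem is nonlinear, because the channel edges move with the bias and merge
at the onset of depletion. We solve it asymptotically for gases of zero width,
with an error bound that stays valid as the edges merge.

In Sec.~\ref{model}, we state the model and show that the depleted region is a
single strip. In Sec.~\ref{metal}, we solve the metal approximation for any
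separation, both for the ``T'' and for the two-gate ``cross'' of GN.

In Sec.~\ref{sumrule}, we restore the finite density of states. An exact sum
rule then bounds the depletion width at every bias and separation.

In Sec.~\ref{edge}, we study the density near one edge. This is used in
Sec.~\ref{law} to evaluate the sum rule. The outcome is Eq.~(\ref{main}), our
main result, which is then compared with the numerical values of GN.

\section{The model and the depleted region}
\label{model}

We put the channel on the $x$ axis and the gate on the half-line $x=0$,
$y\ge a$. The separation $a\ge0$ is called the gate length by GN. Both gases
have the density of states $\nu=m^*/\pi\hbar^2$, and the donors lie in their
planes. The units are $a_0/2=2\epsilon/e^2\nu$ (the screening length) for
length, $E_F$ for energy, and $\nu E_F$ for density. The bias is
$v=eV_g/E_F$.

Let $u(x,y)$ be the potential energy of an electron. The density left in the
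channel is $\rho=\max(1-u,0)$, and the extra density on the gate is $n=v-u$.
The model of GN is then
\begin{equation}
\label{pde}
\nabla^2u=2\min(u,1)\,\delta(y)-2(v-u)\,\delta(x)\,\Theta(y-a).
\end{equation}
We require $u$ to be continuous and bounded. Boundedness expresses neutrality,
since a net charge would give logarithmic growth.

We repeatedly use the following comparison argument. If $w$ is bounded and
continuous, and $\nabla^2w\ge0$ wherever $w>0$, then $\max(w,0)$ is
subharmonic. It therefore obeys the maximum principle in a bounded domain and
is constant in the whole plane. Finitely many exceptional points do not
matter. Boundary conditions $w_\eta\ge0$ or $w-w_\eta\le0$ on a line, with
$\eta$ the inward normal coordinate, are covered by even reflection.

Comparison shows that Eq.~(\ref{pde}) has at most one solution. The solutions
in large disks with zero boundary values minimize a convex energy, lie between
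$0$ and $v$, and increase with the radius. Their limit is the required $u$,
which is even in $x$. Locally, $u$ is a harmonic function plus the potential
of bounded line charges, so it is H\"older continuous. The line charges are
then H\"older continuous too. Hence $u_x$ is bounded, and $u_y$ is bounded
away from the gate edge.

For $x>c>0$, the function $u(2c-x,y)$ obeys the same equation as $u$ with an
additional positive source. Comparison gives $u(2c-x,y)\ge u(x,y)$, so that
$u_x\le0$ for $x>0$. The depleted region is thus a strip $|x|\le l$, and its
physical width is
\begin{equation}
d=l\,a_0 .
\end{equation}
Here $l$ is finite. Otherwise $u-|y|$ would be harmonic for $x>0$, and its
averages over large circles would contradict the boundedness of $u$.

It is useful to introduce the symmetrized field
$q=-\frac12[u_x(x,y)+u_x(x,-y)]$. It is bounded, nonnegative, and harmonic in
the first quadrant, with
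\begin{equation}
\label{qbc}
q(0,y)=\tfrac12n(y)\Theta(y-a),\qquad q_y(x,0)=q(x,0)\,\Theta(x-l).
\end{equation}
For $x>l$ we have $q(x,0)=\rho'(x)$. By Hopf's boundary lemma, $q(x,0)>0$ for
$0<x\ne l$, so $u(x,0)$ is strictly decreasing.

Up to the onset voltage $v_c$, at which $u(0,0)=1$, the problem is linear.
Comparison shows that raising $v$ raises $u$ by no more than the same amount.
It also shows that $u$ is never below the solution of the linear problem,
which is positive and proportional to $v$. It follows that $l\to0$ as
$v\downarrow v_c$, and that $l\to\infty$ as $v\to\infty$.

For $l>0$ we use the abbreviations
\begin{equation}
R=\sqrt{a^2+l^2},\qquad \sin\theta=\frac lR,\qquad b=a+R,\qquad
k=\frac lb=\tan\frac\theta2 .
\end{equation}
The notation $X\lesssim Y$ means $X\le CY$, with $C$ independent of $a$ and
$l$.

\section{An exact solution of the metal approximation}
\label{metal}

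In the metal approximation, the potential $u_m$ equals $v_m$ on the gate and
vanishes on the channel for $|x|>l$. Across the depleted strip,
$\partial_yu_m$ jumps by $2$. As in Refs.~\onlinecite{csg} and
\onlinecite{gn}, $v_m$ is fixed by requiring a finite field at $x=\pm l$.

With $z=x+iy$, we set
\begin{equation}
z=\frac{l}{2i}\left(s-\frac1s\right),\qquad t=\sqrt{s^2-k^2},\qquad
{\rm Re}\,s>0,\quad{\rm Re}\,t>0 .
\end{equation}
The first map sends the undepleted channel to the imaginary $s$ axis, the
half-plane $y>0$ to $|s|<1$, and the gate to $0<s\le k$. The second opens this
last slit. On the boundary $t=i\tau$, the gate is $|\tau|<k$ and the channel
is $|\tau|>k$. The channel edges are at $\tau=\pm\tau_0$, where
$\tau_0=\sqrt{1+k^2}$. We now take
\begin{equation}
\label{um}
u_m=|y|+{\rm Re}\int_l^zF\,dz,\qquad F=i-\frac{2is}{t}.
\end{equation}
This function is even in $x$, has the required jump, and has a finite field at
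$\pm l$. On the undepleted channel $s/t$ is real, so $u_m=0$. On the gate
$s/t$ is imaginary, so $\partial_yu_m=0$.

At large distances, $\partial_xu_m-i\partial_yu_m$ is $O(z^{-2})$ for $y<0$
and is $-ib/z+O(z^{-2})$ in the first quadrant. Hence $u_m$ is bounded and
approaches $b\arg z$ in that quadrant. The gate voltage is therefore
\begin{equation}
\label{vm}
v_m=\frac\pi2\left(a+\sqrt{a^2+l^2}\right),\qquad\text{or}\qquad
\frac{d}{a_0}=\frac2\pi\sqrt{v_m(v_m-\pi a)} .
\end{equation}
For $a=0$ this proves the slope $2/\pi$ found by GN. For $a>0$ the curve is a
hyperbola, with onset at $v_m=\pi a$.

We also need the densities. On the gate $s=l/(y+r_g)$, where
$r_g=\sqrt{y^2+l^2}$, and
\begin{equation}
\label{nm}
n_m=\frac{2s}{|\tau|}=\frac{2b\sqrt{r_g+R}}{(y+r_g+b)\sqrt{y-a}} .
\end{equation}
On the channel we write $x=\frac l2(\sigma+1/\sigma)$, with $0<\sigma<1$. The
upper and lower sides have $s=i\sigma^{\pm1}$ and
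$\tau_\pm=(k^2+\sigma^{\pm2})^{1/2}$. With $r=\sqrt{x^2+a^2}$, one has
$\tau_+\tau_-=2kr/l$, and half the jump of ${\rm Im}\,F$ is
\begin{equation}
\label{rhom}
\rho_m=\frac{\tau_+-\sigma^2\tau_-}{\sigma\tau_+\tau_-}
=\frac{\sqrt{(r-a)(r-R)}}{r}.
\end{equation}

The cross, which has a mirror gate on $y\le-a$, can be solved as well. Let
${\bf K}$ and ${\bf E}$ be the complete elliptic integrals of modulus $l/R$.
In the first quadrant we keep the form (\ref{um}), but take $F(0)=0$ and
\begin{equation}
F'=\frac{2R}{\pi}\,
\frac{{\bf E}-a^2{\bf K}/(z^2+a^2)}{\sqrt{(l^2-z^2)(z^2+a^2)}} .
\end{equation}
Integration along the real axis gives
$F(l)=\frac2\pi({\bf EK}-{\bf KE})=0$. By Legendre's relation, it also gives
$F(\infty)=\frac{2i}{\pi}({\bf EK}'+{\bf KE}'-{\bf KK}')=i$. Thus $F$ is real
on the strip, is imaginary on the undepleted channel and on the $y$ axis below
the gate, and has ${\rm Im}\,F=1$ on the gate. These are the required
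conditions. Since $F-i\simeq-2iR{\bf E}/\pi z$ at infinity, the result is
\begin{equation}
\label{cross}
v_m^{\rm cross}=R\,{\bf E}(l/R).
\end{equation}
For $a\to0$ this reduces to the relation $d/a_0=eV_g/E_F$ of GN. The second
gate lowers the voltage by a factor of $2$ at onset and of $\pi/2$ at large
bias.

\section{Adding a finite density of states}
\label{sumrule}

We return to Eq.~(\ref{pde}), take $v>v_c$, and compare $u$ with the metal
solution that has the same $l$. Let
\begin{equation}
\Delta=v-v_m-1,\qquad w=u-u_m-1 .
\end{equation}
The charge of the depleted strip cancels in $w$, which is therefore bounded
and harmonic for ${\rm Re}\,t>0$. Its boundary values are $\Delta-n$ on the
gate and $-\rho$ on the channel.

Both $u$ and $u_m$ have bounded gradients near $z=l$. Hence
$w=O(|z-l|)=O(|t-i\tau_0|^2)$, and the normal derivative of $w$ vanishes at
$t=i\tau_0$. Poisson's formula turns this into
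\begin{equation}
\int_{-\infty}^\infty d\tau\,\frac{w(i\tau)}{(\tau-\tau_0)^2}=0 .
\end{equation}
This step is the electrostatic form of the weight-function method of fracture
mechanics~\cite{bueckner}. Because $w$ is even in $\tau$, the condition reads
$\int_{\tau>0}w\,d\Omega=0$, with $\Omega=\tau/[k(\tau_0^2-\tau^2)]$.

We denote the value of $\Omega$ on the gate by $Q(y)$. It increases from $0$
to $1$. The weight of both sides of the channel beyond a point $x$ is
$W(x)=\Omega(\tau_+)-\Omega(\tau_-)-1$. Equations~(\ref{nm}) and (\ref{rhom})
give
\begin{equation}
\label{weights}
Q=\frac{b}{r_gn_m},\qquad
W+1=\frac{\tau_++\sigma^2\tau_-}{k(1-\sigma^2)}=\frac{x}{r\rho_m}
=\sqrt{\frac{r+a}{r-R}} .
\end{equation}
After an integration by parts on the channel, we obtain the exact sum rule
\begin{equation}
\label{sum}
\Delta=\int_a^\infty dy\,n(y)\,Q'(y)+\int_l^\infty dx\,\rho'(x)\,W(x).
\end{equation}

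Both integrands are positive, so $\Delta>0$. For every separation and every
$v>v_c$, we therefore have
\begin{equation}
\label{bound}
\frac{d}{a_0}<\frac2\pi\sqrt{(v-1)(v-1-\pi a)},\qquad v_c\ge\pi a+1 .
\end{equation}

If the metal densities are inserted in Eq.~(\ref{sum}), both integrals diverge
logarithmically at their lower limits. To go further, we need the true
densities near the edges.

\section{The density near an edge}
\label{edge}

We use a local coordinate $\zeta=\xi+i\eta$, with $\eta\ge0$ and the gas on
$\xi>0$. A metallic edge has the potential $2\,{\rm Im}\sqrt\zeta$ and the
density $\xi^{-1/2}$. We look for a harmonic correction $D$ which satisfies,
at $\eta=0$,
\begin{equation}
\label{Dbc}
D_\eta=0\quad(\xi<0),\qquad D-D_\eta=\xi^{-1/2}\quad(\xi>0).
\end{equation}
Then $\Psi=2\,{\rm Im}\sqrt\zeta+D$ obeys the homogeneous conditions
$\Psi_\eta=0$ for $\xi<0$ and $\Psi=\Psi_\eta$ for $\xi>0$. The corrected
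density is $\xi^{-1/2}+\chi$, where $\chi(\xi)=D_\eta(\xi,0)$.

The Wiener-Hopf solution of this half-line problem is known; see
Ref.~\onlinecite{guerin} and the work cited there. We verify the properties
that we use. For $|\arg p|<\pi$, let
\begin{equation}
M(p)=\exp\left[-\frac1\pi\int_0^\infty d\kappa\,
\frac{\ln(1+p\kappa)}{1+\kappa^2}\right].
\end{equation}
Elementary integrals give $M(i\kappa)M(-i\kappa)=1/(1+|\kappa|)$ and
$M(1/p)=\sqrt p\,M(p)$. For small $p$, they give
$M=1-\frac p\pi(1-\ln p)+O(p^2\ln^2p)$. We define $\chi$ by its Laplace
transform $\hat\chi$, and set
\begin{equation}
\label{D}
\hat\chi(p)=\sqrt{\frac\pi p}\,[M(p)-1],\qquad
D=-\frac1\pi\,{\rm Re}\int_0^\infty\frac{d\kappa}{\kappa}\,
\hat\chi(i\kappa)\,e^{i\kappa\zeta}.
\end{equation}
The first condition in Eq.~(\ref{Dbc}) holds by construction. With
$p=i\kappa$, the Fourier transform of $D-D_\eta$ is
\[
-\left(1+\frac1{|\kappa|}\right)\hat\chi
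=\sqrt{\frac\pi p}-\sqrt\pi\,\frac{1/M(-p)-1}{p\sqrt{-p}} .
\]
The last term is analytic for ${\rm Re}\,p<0$, integrable at $0$, and $O(1/p)$
at infinity. It contributes nothing for $\xi>0$, which proves the second
condition.

We rotate the path in Eq.~(\ref{D}) to
$\arg\kappa=\frac\pi4-\frac12\arg\zeta$, and bend the Laplace inversion
contour to $\arg p=\pm\frac{3\pi}4$. Taking absolute values then gives
\begin{equation}
\label{decay}
|D|\lesssim\frac{\ln(2+|\zeta|)}{\sqrt{1+|\zeta|}},\qquad
|\chi|\lesssim\frac{\ln(2+\xi)}{\sqrt\xi\,(1+\xi)} .
\end{equation}

Two integrals of $\chi$ are needed. With $\gamma$ denoting Euler's constant,
they are
\begin{equation}
\label{moments}
\int_0^\infty d\xi\,\chi=0,\qquad
\int_\varepsilon^\infty d\xi\,\frac{\chi}{\sqrt\xi}
=\ln4\varepsilon+1+\gamma+o(1)\quad(\varepsilon\to0).
\end{equation}
The first is $\hat\chi(0)=0$. For the second, a rotation of the path and the
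product formula for $M$ give, up to terms that vanish with $p_0$,
\[
\int_{p_0}^\infty\frac{dp}{p}M(p)
={\rm Re}\int_{p_0}^\infty\frac{d\kappa}{\kappa}M(i\kappa)
={\rm Re}\int_{p_0}^\infty\frac{d\kappa}{\kappa^2}
\left[\frac1{M(i\kappa)}-M(i\kappa)\right]=1-\ln p_0 .
\]
In the last step the path is rotated back. Only the quarter circle $|p|=p_0$,
on which $1/M-M\simeq\frac{2p}\pi(1-\ln p)$, contributes to the real part. As
$\Lambda\to\infty$, we thus have
\[
\int_0^\infty d\xi\,\frac{\chi}{\sqrt\xi}\,{\rm erf}\sqrt{\Lambda\xi}
=\int_0^\Lambda\frac{dp}{p}(M-1)=1-\ln\Lambda+o(1).
\]
Now $\chi/\sqrt\xi+1/\xi$ is integrable at $0$, and
$\int_0^\varepsilon d\xi\,\xi^{-1}{\rm erf}\sqrt{\Lambda\xi}
=\ln(4\Lambda\varepsilon)+\gamma+o(1)$. This proves Eq.~(\ref{moments}).

Finally, we derive an estimate that converts an error in the potential into an
error in the density. For $L>0$, let $T$ be the union of the upper half-disk
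$|\zeta|<L$ and the sector $0<\arg\zeta<\pi/6$. Let $\psi$ be harmonic in $T$
and continuous up to the boundary, with
\[
\psi_\eta=0\quad(-L<\xi<0),\qquad\psi-\psi_\eta=g\quad(\xi>0)
\]
at $\eta=0$. Here $g$ is real on the axis and analytic for
$|\arg\zeta|<\pi/6$. Let $S$ be positive and nondecreasing, with
$S(2X)\le2S(X)$, and suppose that
\begin{equation}
\label{hyp}
|\psi|\lesssim S(L+|\zeta|),\qquad
|g|\lesssim\frac{S(L+|\zeta|)}{\ln(2+L)}\,
\min\left(1,\sqrt{|\zeta|/L}\right).
\end{equation}
We show that
\begin{equation}
\label{est}
|\psi_\eta(\xi,0)|\lesssim\frac{S(L+\xi)}{\sqrt{(1+L+\xi)(1+\xi)}},\qquad
\xi>0 .
\end{equation}

Consider the half-disk of radius $X=\xi_0/2$ centered at $\xi_0>0$. On its
diameter, $\phi=\psi-{\rm Re}\,g$ satisfies $\phi=\phi_\eta=\psi_\eta$. The
harmonic function
\[
\beta_1=\frac{2(1+\eta)}{X}+\frac{(\xi-\xi_0)^2-\eta^2}{X^2}
\]
is at least $1$ on the arc and has $\beta_1-\partial_\eta\beta_1\ge0$ on the
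diameter. Comparison gives $|\phi|\le\min(1,\beta_1)\sup|\phi|$, so that
\begin{equation}
\label{flat}
|\psi_\eta(\xi_0,0)|\lesssim\frac{\sup(|\psi|+|g|)}{1+\xi_0},
\end{equation}
with the supremum taken over this half-disk. This proves Eq.~(\ref{est}) if
$\xi\ge L/2$ or $L\le2$. In the remaining case, it is enough to show that
\begin{equation}
\label{inner}
|\psi|\lesssim S(L)\sqrt{(1+|\zeta|)/L},\qquad|\zeta|<L .
\end{equation}

Suppose that a harmonic function is bounded by $1$ in a half-disk $|\zeta|<X$,
with $X\ge1$, and obeys the homogeneous conditions on the diameter. Its
modulus is then at most
\begin{equation}
\label{beta2}
\beta_2=\frac{2(\Psi+\sup|D|)}{\sqrt X}+\frac{\xi^2-\eta^2}{X^2}
\lesssim\sqrt{\frac{1+|\zeta|}{X}} .
\end{equation}
Indeed, $\beta_2\ge4\sin(\alpha/2)+\cos2\alpha\ge1$ at $\zeta=Xe^{i\alpha}$.
On the diameter, $\partial_\eta\beta_2=0$ for $\xi<0$ and
$\beta_2-\partial_\eta\beta_2\ge0$ for $\xi>0$.

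We now split $\psi$ in $|\zeta|<L$ into parts. One part carries the values on
the arc and obeys the homogeneous conditions, so it satisfies
Eq.~(\ref{inner}) by Eq.~(\ref{beta2}). The other parts vanish on the arc and
carry the data $g$ on the intervals $(0,1),(1,2),(2,4),\dots$. By comparison
with a constant, the part belonging to $(X,2X)$ is
$\lesssim S(L)\sqrt{X/L}/\ln(2+L)$. It obeys the homogeneous conditions for
$|\zeta|<X$, so by Eq.~(\ref{beta2}) it is everywhere
$\lesssim S(L)\sqrt{(1+|\zeta|)/L}/\ln(2+L)$. The part belonging to $(0,1)$
obeys this bound directly. There are $O(\ln(2+L))$ parts, which proves
Eq.~(\ref{inner}) and hence Eq.~(\ref{est}).

\section{The gate voltage as a function of the depletion width}
\label{law}

We take $R\ge2$ and set $N=\Delta+\ln R$. The errors are first bounded in
terms of $N$, whose size is determined at the end.

We begin with the gate, where $\zeta=y-a+i|x|$. Equation~(\ref{nm}) has the
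form $n_m=\xi^{-1/2}H_g(\xi)$, with $H_g(0)=A_g=\sqrt{2R}$. For complex $\xi$
with $|\arg\xi|<\pi/6$, the quantities $r_g$, $r_g+R$ and $y+r_g+b$ have
moduli comparable to $R+|\xi|$. Hence $|H_g'|\lesssim R(R+|\xi|)^{-3/2}$, and
\[
g_g\equiv n_m-A_g\xi^{-1/2}\quad\text{obeys}\quad
|g_g|\lesssim\min\left(1,\sqrt{|\xi|/R}\right).
\]
The function
\[
\psi_g=(v-u)-(v_m-u_m)-A_gD(\zeta)
\]
is bounded, and is harmonic off the gate and the undepleted channel. On the
gate, $\psi_g-\partial_\eta\psi_g=g_g$. On the undepleted channel,
$\psi_g=\Delta+\rho-A_gD$ and $|\zeta|\ge R$, so $|\psi_g|\lesssim N$ there by
Eq.~(\ref{decay}). Comparison with a constant gives $|\psi_g|\lesssim N$
everywhere. Equation~(\ref{est}), with $L=R$ and $S=N$, now yields
\begin{equation}
\label{ngate}
|n-n_m-A_g\chi(\xi)|\lesssim\frac{N}{\sqrt{(R+\xi)(1+\xi)}},\qquad\xi=y-a .
\end{equation}

For the channel, we take $\zeta=z-l$ and $L=l/2$. In the corresponding region
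$T$, we have $x\ge l/2$ and $y\le x$, and $x$ is comparable to $L+|\zeta|$. We
work with the field $q$ of Eq.~(\ref{qbc}) and its metal counterpart $q_m$,
and measure errors against
\[
\mu(x)=\frac{x}{R(x+R)} .
\]
Equation~(\ref{rhom}) continues to $|\arg\zeta|<\pi/6$ as
\[
\rho_m=\sqrt\zeta\,H_c(z),\qquad
H_c=\frac{z\sqrt{z+l}}{r\sqrt{(r+a)(r+R)}},\qquad
|H_c|+|zH_c'|\lesssim\frac{|z|^{3/2}}{(R+|z|)^2}.
\]
With $A_c=\frac12H_c(l)=\frac12(l^3/bR^3)^{1/2}$, it follows that
\[
g_c\equiv\rho_m'-A_c\zeta^{-1/2}\quad\text{obeys}\quad
|g_c|\lesssim\mu(|z|)\min\left(1,\sqrt{|\zeta|/l}\right).
\]
On the $x$ axis, the function $\psi_c=q-q_m-A_cD(z-l)$ satisfies
$\partial_y\psi_c=0$ for $0<x<l$ and $\psi_c-\partial_y\psi_c=g_c$ for $x>l$.

To bound $\psi_c$, we remove its values on the $y$ axis by means of two
functions. The first is the image term $A_cD(-\bar z-l)$. Since
$|\bar z+l|\ge l$, Eq.~(\ref{decay}) shows that in $T$ it is
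$\lesssim lR^{-2}\ln R\lesssim N\mu(x)$. The second is the Poisson integral
\[
P=\frac1{2\pi}\int_a^\infty dy'\,(n-n_m)\,G,\qquad
G=\frac{x}{x^2+(y-y')^2}+\frac{x}{x^2+(y+y')^2}.
\]
Write $y'=a+\xi'$. For $z$ in $T$, we have $G\lesssim x(x+R+\xi')^{-2}$ and
$|\partial_{y'}G|\lesssim x(x+R+\xi')^{-3}$. We insert Eq.~(\ref{ngate}) and
integrate the term $A_g\chi$ by parts. By Eqs.~(\ref{decay}) and
(\ref{moments}), $|\int_0^{\xi'}\chi|\lesssim\ln(2+\xi')/\sqrt{\xi'}$, so
\[
|P|\lesssim\int_0^\infty d\xi'\left[
\frac{x\sqrt R\,\ln(2+\xi')}{\sqrt{\xi'}\,(x+R+\xi')^3}
+\frac{Nx}{(x+R+\xi')^2\sqrt{(R+\xi')(1+\xi')}}\right]\lesssim N\mu(x).
\]

The combination $\tilde\psi=\psi_c+A_cD(-\bar z-l)-P$ vanishes on the $y$
axis. At the gate edge it is $O(|z-ia|^{-1/2})$, and such a singularity is
removable after odd reflection in $x$. Thus $\tilde\psi$ is bounded and
harmonic in the quadrant. On the $x$ axis, $\tilde\psi_y=0$ for $x<l$ and
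$|\tilde\psi-\tilde\psi_y|\lesssim N\mu$ for $x>l$. Since $\mu$ is concave and
independent of $y$, comparison gives $|\tilde\psi|\lesssim N\mu$. Hence
$|\psi_c|\lesssim N\mu$ in $T$, and Eq.~(\ref{est}) with $S=N\mu$ yields
\begin{equation}
\label{nchan}
|\rho'-\rho_m'-A_c\chi(\xi)|\lesssim\frac{N\mu(x)}{\sqrt{(1+x)(1+\xi)}},
\qquad\xi=x-l .
\end{equation}
No lower bound on $l$ has been used.

We can now evaluate the sum rule. The weights in Eq.~(\ref{weights}) satisfy
\[
Q'\lesssim\frac1{\sqrt{\xi(R+\xi)}},\qquad W\lesssim\frac{R}{\sqrt{x\xi}} .
\]
The right-hand sides of Eqs.~(\ref{ngate}) and (\ref{nchan}) therefore each
contribute at most a constant times
\[
N\int_0^\infty\frac{d\xi}{(R+\xi)\sqrt{\xi(1+\xi)}}\lesssim\frac{N\ln R}{R}.
\]
In the terms containing $\chi$, we may replace $W$ by $W+1$, because $\chi$
has zero integral. We then replace the weights by their forms at the edges.
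With $B_g=b/(2RA_g)$ and $B_c=l/(2RA_c)$, Eq.~(\ref{weights}) gives
\[
\left|Q'-\frac{B_g}{\sqrt\xi}\right|\lesssim
\frac1R\min\left(1,\sqrt{\frac\xi R}\right),\qquad
\left|W+1-\frac{B_c}{\sqrt\xi}\right|\lesssim
\frac Rl\min\left(1,\sqrt{\frac\xi l}\right).
\]
By Eq.~(\ref{decay}),
$\int_0^\infty d\xi\,|\chi|\min(1,\sqrt{\xi/X})\lesssim X^{-1/2}\ln^2(2+X)$
for every $X>0$. Each replacement thus costs $O(\ln^2R/R)$. Using
Eq.~(\ref{moments}), we are left with
\begin{align}
\label{split}
\Delta=\lim_{\varepsilon\to0}\bigg[&\int_{a+\varepsilon}^\infty dy\,n_mQ'
+\int_{l+\varepsilon}^\infty dx\,\rho_m'W\nonumber\\
&+\frac{b+l}{2R}(\ln4\varepsilon+1+\gamma)\bigg]
+O\!\left(\frac{N\ln R}{R}\right).
\end{align}

The two remaining integrals are elementary. On the gate we put
$\tau=k\sin\alpha$, so that $n_m=2\cot\alpha$ and
$Q=\sin\alpha/(1+k^2\cos^2\alpha)$. The lower limit becomes
$\alpha_\varepsilon\simeq\sqrt{2\varepsilon/R}$. Integrating by parts, using
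$2/(1+k^2)=b/R$, and dropping terms that vanish with $\varepsilon$, we find
\begin{align}
\int_{a+\varepsilon}^\infty dy\,n_mQ'
&=-\frac bR+\int_{\alpha_\varepsilon}^{\pi/2}
\frac{2\,d\alpha}{\sin\alpha\,(1+k^2\cos^2\alpha)}\nonumber\\
&=\frac{b}{2R}\left(\ln\frac{2R}{\varepsilon}-2\right)+\frac{l\theta}{2R}.
\end{align}
On the channel, an integration by parts similarly gives
\begin{align}
\int_{l+\varepsilon}^\infty dx\,\rho_m'W
&=-\frac lR+\frac1{2R}\int_{x>l+\varepsilon}\frac{dr}{\sqrt{r^2-a^2}}
\left(\frac{ab}{r}+\frac{l^2}{r-R}\right)\nonumber\\
&=\frac{b}{2R}\left(\frac\pi2-\theta\right)
+\frac{l}{2R}\left(\ln\frac{2lR}{\varepsilon(R+l)}-2\right).
\end{align}

The cutoff cancels in Eq.~(\ref{split}), and the limit is $O(\ln R)$ uniformly
in $\theta$. Hence $N\lesssim\ln R+N\ln R/R$. Once $R$ exceeds an absolute
constant, this implies $N\lesssim\ln R$. The final result is
\begin{align}
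\label{main}
\frac{eV_g}{E_F}=\frac\pi2(a+R)+1
&+\frac{1+\cos\theta}{2}\left[\ln8R+\gamma-1+\frac\pi2-\theta\right]
\nonumber\\
&+\frac{\sin\theta}{2}\left[\ln\frac{8l}{1+\sin\theta}+\gamma-1+\theta\right]
+O\!\left(\frac{\ln^2R}{R}\right),
\end{align}
where $l=d/a_0$, $R=\sqrt{a^2+l^2}$ and $\sin\theta=l/R$. The constant in the
remainder is independent of $a\ge0$ and $l>0$.

Because the remainder is uniform, we may let $l\to0$ at fixed large $a$. This
gives the onset voltage,
\begin{equation}
\label{onset}
\frac{eV_{g_c}}{E_F}=\pi a+\ln8a+\gamma+\frac\pi2
+O\!\left(\frac{\ln^2a}{a}\right).
\end{equation}
In the opposite limit, $v\to\infty$ at any fixed $a$, Eq.~(\ref{main}) can be
inverted:
\begin{equation}
\label{large}
\frac{d}{a_0}=\frac2\pi\left[v-\ln\frac{8\sqrt2\,v}{\pi}-\gamma\right]
-a-\frac12+O\!\left(\frac{\ln^2v}{v}\right).
\end{equation}
The constant in this last remainder depends on $a$. The leading coefficient
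$2/\pi$, which GN observed numerically, is thus exact in the Thomas-Fermi
model. However, the curve has no straight asymptote. It falls below the metal
result by an amount that grows like $(2/\pi)a_0\ln v$.

We now insert the parameters used by GN for the device of
Ref.~\onlinecite{stormer}. The effective separation is about $3a_0$, so $a=6$
in our units. The Fermi wavelength is $\lambda_F=5a_0$, and the measured
cutoff of $450$~mV corresponds to $v\approx50$.

Equation~(\ref{onset}) gives $v_c\approx24.9$, or about $224$~mV. GN report a
numerical onset of $230$~mV, without stating the separation used for it. The
metal value from Eq.~(\ref{vm}) is $170$~mV.

At $v=50$, Eq.~(\ref{main}) gives $d\approx20.7\,a_0\approx4.1\,\lambda_F$. GN
obtain about $4.5\,\lambda_F$ when the widths of the gases are included,
whereas their metal formula gives $6.4\,\lambda_F$. We have not evaluated the
constant in the remainder, so these comparisons are only consistency checks.

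\section{Conclusion}
\label{conclusion}

The relation between gate voltage, separation and depletion width in the ``T''
transistor, previously known numerically, has an elementary form. In the metal
approximation it is exactly Eq.~(\ref{vm}), or Eq.~(\ref{cross}) for the cross.
In the Thomas-Fermi model, Eq.~(\ref{bound}) holds for all parameters, and
Eq.~(\ref{main}) contains every term that does not vanish as $R\to\infty$. The
same formula covers the onset of depletion and the limit of large bias.

The derivation assumes gases of zero width in a uniform dielectric at zero
temperature. It does not include the finite-width correction of GN, or the
tunneling that separates the onset of depletion from the cutoff of the current.

\end{document}
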